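\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
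\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\id}{id}

\title[Adjoining a simple object to a near-group category]
{Adjoining one simple object to a near-group fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Up to tensor equivalence, exactly fifteen fusion categories over $\CC$
consist of a near-group subcategory and one more simple object. In all of
them the subcategory is a Tambara--Yamagami category of rank five. Eight
have dimension $16$, six have dimension $24$, and one has dimension $72$.
Three of those of dimension $24$ are not group-theoretical. None of the
fifteen can be enlarged by a single simple object. The main tool is a
parametrization of all weakly integral fusion categories with a subcategory
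of corank one by actions of doubly transitive groups on multi-fusion
categories. An example of rank seven shows that weak integrality can fail
as soon as the subcategory has two noninvertible simple objects.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Classifying a family of fusion categories takes two steps. One first
decides which Grothendieck rings occur, and then finds all the categories
with each of these rings. Both steps have been completed for only a few
families, the model case being that of Tambara and Yamagami \cite{TY}.
Their nonpointed categories are the simplest \emph{near-group categories},
by which we mean fusion categories with exactly one noninvertible simple
object.

A near-group category is obtained by adjoining one simple object to a
pointed category, and one may ask how often this can be repeated. Dong and
Schopieray \cite{DS} call a fusion category $\C$ \emph{near-integral} if it
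has a fusion subcategory $\D$ of \emph{corank one}, so that exactly one
simple object $\rho$ lies outside $\D$. We write $\kappa$ for the
multiplicity of $\rho$ in $\rho\otimes\rho$.

Dong, Palcoux and Wang carried out the first step for Tambara--Yamagami
subcategories. Put $G=C_2\times C_2$, and let $R_\kappa$ be the commutative
based ring on $G\cup\{t,\rho\}$ in which $G$ fixes $t$ and $\rho$, and
\[
t^2=\sum_{g\in G}g,\qquad t\rho=2\rho,\qquad
\rho^2=\sum_{g\in G}g+2t+\kappa\rho .
\]

\begin{theorem}[{\cite[Theorems~1.2 and~3.13]{DPW}}]\label{thm:DPW}
If a fusion category $\C$ over $\CC$ has a nonpointed Tambara--Yamagami
subcategory $\D$ of corank one, then $K_0(\C)\cong R_\kappa$ with
$\kappa\in\{0,2,7\}$. If $\kappa=0$, then $\D\simeq\Rep(H_8)$, where $H_8$
is the Kac--Paljutkin algebra.
\end{theorem}

They also exhibit one categorification each of $R_2$ and $R_7$, and show
that those of $R_0$ occur among eight solutions of the pentagon equations
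found by Choi, Lu and Sun \cite{CLS}. The number of tensor equivalence
classes is not determined in \cite{DPW} for any of the three rings. Our main
theorem determines these numbers and allows $\D$ to be any near-group
category.

\begin{theorem}\label{thm:main}
Up to tensor equivalence, exactly fifteen fusion categories $\C$ over $\CC$
have a near-group subcategory $\D$ of corank one. In each of them $\D$ is a
Tambara--Yamagami category of rank five. They are distributed as follows:
\[
\begin{array}{c|c|c|c|c}
K_0(\C)&\FPdim(\rho)&\FPdim(\C)&\text{categories}&\text{group-theoretical}\\\hline
R_0&2\sqrt2&16&8&0\\
R_2&4&24&6&3\\
R_7&8&72&1&1
\end{array}
\]
All fifteen are unitary, and the last one is $\Rep(\PSU(3,2))$.
\end{theorem}

The process of adjoining simple objects stops here.

\begin{theorem}\label{thm:chain}
None of these fifteen categories has corank one in another fusion category.
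Hence, if $\C_0\subset\C_1\subset\dots\subset\C_r$ are inclusions of corank
one and $\C_0$ is pointed, then $\C_r$ is pointed, near-group, or one of the
fifteen.
\end{theorem}

In particular, a fusion category with fusion subcategories of all smaller
ranks has rank at most three. For the greedy fusion rings this was known;
see \cite{Sch}.

Both theorems rest on a result in which $\D$ is arbitrary. A \emph{block
datum} consists of an indecomposable multi-fusion category
$\BB=\bigoplus_{i,j\in\Omega}\B_{ij}$, an action of a finite group $K$ on
$\BB$, and a $K$-invariant partition of $\Omega$ into at least two blocks,
such that:
\begin{itemize}
\item[(B1)] $K$ is transitive on the pairs $(i,j)$ with $i,j$ in different
blocks;
\item[(B2)] for such a pair, with stabilizer $K_{ij}$, the category of
$K_{ij}$-equivariant objects of $\B_{ij}$ has rank one;
\item[(B3)] $K$ is faithful on the set of blocks.
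\end{itemize}
Permutation groups satisfying (B1) and (B3) were classified by Reid
\cite{Reid}, but we do not need his list. An equivalence of block data is a
group isomorphism together with an equivariant tensor equivalence that
preserves the partitions.

\begin{theorem}\label{thm:structure}
Equivariantization $(K,\BB)\mapsto\BB^K$ is a bijection from equivalence
classes of block data to tensor equivalence classes of weakly integral
near-integral fusion categories. The number of blocks is
$\FPdim(\C)/\FPdim(\D)$.
\end{theorem}

The fifteen categories are all weakly integral. One might therefore hope
that Theorem~\ref{thm:structure} covers every near-integral category with
nonpointed $\D$. This is false.

\begin{theorem}\label{thm:example}
There is a near-integral fusion category of rank seven with $\kappa=12$,
whose simple objects have dimensions $1,1,1,1,2,2,\,6+4\sqrt3$.
\end{theorem}

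We do not classify the near-integral categories that are not weakly
integral. That problem contains the classification of irrational near-group
categories.

Section~\ref{sec:irrational} deals with irrational $\FPdim(\rho)$. We show
that $\rho$ then spans an invertible $\D$-bimodule category, count the
categorifications of $R_0$, and construct the example of rank seven.
Section~\ref{sec:integral} proves Theorem~\ref{thm:structure} and applies it
to $R_7$ and $R_2$. Section~\ref{sec:nonexistence} excludes all remaining
subcategories.

The idea of finding a doubly transitive group inside the Drinfeld center is
used in \cite[Section~4]{DPW}. Sharply doubly transitive groups appeared
earlier for $\kappa=\FPdim(\D)-1$, in the work of Etingof, Gelaki and Ostrik
\cite[Corollary~7.4]{EGO} for cyclic pointed $\D$, and of Izumi
\cite[Section~3]{Iz23} for unitary $\C$. Section~\ref{sec:m1} is an
algebraic version of their results. Proposition~\ref{prop:neargroup} is
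likewise due to Izumi \cite[Theorem~1.1]{Iz17} in the unitary case. The
three non-group-theoretical categories of dimension $24$ arise by the same
mechanism as the categories of dimension $12$ of Jordan and Larson
\cite{JL}.

\section{Preliminaries}
All categories are over $\CC$, and our general reference is \cite{EGNO}. We
write $[X,Y]=\dim\Hom(X,Y)$, and $\Inv(\C)$ for the group of invertible
objects. The forgetful functor of a Drinfeld center is $F$, and its adjoint
is $I$. In a weakly integral fusion category, the dimension of a fusion
subcategory divides that of the category. A dominant tensor functor
$L:\mathcal U\to\mathcal V$ of fusion categories satisfies
\cite[Lemma~4.5]{DPW}
\begin{equation}\label{eq:ratio}
\frac{\FPdim(\mathcal U)}{\FPdim(\mathcal V)}
=\sum_{X\in\Irr(\mathcal U)}[L(X),\one]\FPdim(X).
\end{equation}

\subsection{Near-integral categories}
Let $\D\subset\C$ have corank one. By Frobenius reciprocity,
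\begin{equation}\label{eq:fusion}
X\rho=\rho X=\FPdim(X)\rho\quad(X\in\D),\qquad
\rho^2=\sum_{X\in\Irr(\D)}\FPdim(X)X+\kappa\rho .
\end{equation}
Thus $\D$ is integral, and the module category $\M=\add(\rho)$ gives it a
fiber functor. Since $\rho$ generates $\C$, \emph{every proper fusion
subcategory of $\C$ lies in $\D$}. Put $N=\FPdim(\D)$, $d=\FPdim(\rho)$,
$m=d-\kappa$ and $s=d/m$. From $d^2=N+\kappa d$ we get
\begin{equation}\label{eq:type}
d=sm,\qquad N=sm^2,\qquad \kappa=(s-1)m,\qquad \FPdim(\C)=(s+1)N.
\end{equation}
We call $(s,m)$ the \emph{type} of $\C$. The rings $R_0,R_2,R_7$ have types
$(1,2\sqrt2)$, $(2,2)$, $(8,1)$. The category $\C$ is weakly integral
exactly when $\kappa=0$ or $d\in\Z$, and in both cases $m\ge1$.

\begin{lemma}\label{lem:A}
Let $\C$ be weakly integral. Then $s\in\Z$, and $I(\one)$ has a unique
simple summand $A\ne\one$ of dimension at most $s$. It has dimension $s$ and
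generates a Tannakian subcategory of $\cZ(\C)$.
\end{lemma}
\begin{proof}
Give $\C$ its positive spherical structure. By \cite[Theorems~2.5
and~2.13]{Os15}, the simple summands $Z_\pi$ of $I(\one)$ have trivial twist
and are indexed by the irreducible representations $\pi$ of $K_0(\C)$. The
dimension of $Z_\pi$ is $\FPdim(\C)/f_\pi$, where $f_\pi$ is the formal
codegree. If $\pi$ is one-dimensional, the unnormalized $S$-matrix satisfies
$S_{Z_\pi,W}=\FPdim(Z_\pi)\,\pi(F(W))$.

By \eqref{eq:fusion}, the character $\FPdim$ of $K_0(\D)$ extends to
$K_0(\C)$ by $\rho\mapsto d$ and by $\rho\mapsto-m$. Every other irreducible
representation $\pi$ of $K_0(\D)$ extends by $\rho\mapsto0$, with the same
codegree. A dimension count shows that this list is complete. For the latter
representations, the dimension formula applied to $\D$ gives $f_\pi\le N$,
so $\FPdim(Z_\pi)\ge s+1$.

Let $A$ correspond to $\rho\mapsto-m$. Its dimension is
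$(N+d^2)/(N+m^2)=s$. Hence the rational number $s$ is an integer. Since
$F(A)$ contains $\one$ and $s\le d$, it does not contain $\rho$. Therefore
$S_{A,A}=s^2$, and $A$ centralizes itself \cite[Proposition~2.5]{Mu}. The
subcategory generated by $A$ is symmetric, with trivial twists and positive
dimensions. It is Tannakian by Deligne's theorem.
\end{proof}

\subsection{Multi-fusion categories and group actions}\label{sec:multi}
Let $\BB$ be a multi-fusion category with
$\one=\bigoplus_{i\in\Omega}\one_i$ and
$\B_{ij}=\one_i\otimes\BB\otimes\one_j$. Fix a point $0\in\Omega$. Suppose
that $\BB$ is indecomposable, so that no $\B_{ij}$ is zero. The following
facts are standard; see \cite[Sections~4.3 and~7.12]{EGNO} and
\cite[Section~2.5]{KZ}.

Each $\B_{ij}$ is an invertible $\B_{ii}$--$\B_{jj}$-bimodule category, and
every invertible bimodule category arises in this way. The category $\BB$ is
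the dual of $\B_{00}$ with respect to $\bigoplus_j\B_{0j}$. The numbers
$\FPdim(Y)=\FPdim(Y\otimes Y^*)^{1/2}$, for $Y\in\B_{ij}$, are additive on
each $\B_{ij}$ and multiplicative on $\B_{ij}\times\B_{jk}$. Multiplication
by $\one_i$ is a braided equivalence $\cZ(\BB)\simeq\cZ(\B_{ii})$, and it
carries $I(\one_i)$ to $I(\one)$. The formula
$FI(Y)\cong\bigoplus_{X\in\Irr(\BB)}X\otimes Y\otimes X^*$ gives
\begin{equation}\label{eq:rank}
[I(\one_i),I(\one_j)]=\operatorname{rank}(\B_{ij}).
\end{equation}
We call a fusion category \emph{self-dual} if it has an invertible bimodule
category of rank one.

\begin{lemma}\label{lem:pointed}
Suppose that $|\Omega|\ge2$, that all $\B_{ii}$ are pointed, and that
$\B_{ij}$ has rank one for $i\ne j$. Then $\B_{00}\simeq\Vect_V$ with $V$
abelian, and $\cZ(\BB)$ is pointed. Its metric group $E$ contains Lagrangian
subgroups $L_i$ with $E/L_i=\Inv(\B_{ii})$ and $L_i\cap L_j=0$ for $i\ne j$.
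For every $0\ne v\in V$,
\begin{equation}\label{eq:spread}
|\Omega|-1\le |V|/\operatorname{ord}(v).
\end{equation}
\end{lemma}
\begin{proof}
A module category of rank one trivializes the associator of $\B_{00}$, and
the dual category is then $\Rep(V)$. This dual is pointed, so $V$ is abelian
and $\cZ(\Vect_V)$ is pointed. The same holds for every $\B_{ii}$. The
kernel $L_i$ of $E\to\Inv(\B_{ii})$ is Lagrangian and consists of the
summands of $I(\one_i)$. So \eqref{eq:rank} gives $L_i\cap L_j=0$.

Choose another point $1\in\Omega$. Identify $E=L_1\oplus L_0$ with
$V\oplus\widehat V$, with quadratic form $(v,\chi)\mapsto\chi(v)$. Each
$L_j$ with $j\ne0$ contains an element $(v,\chi_j)$. The characters $\chi_j$
are distinct and trivial on $v$, which proves \eqref{eq:spread}.
\end{proof}

Now let a finite group $K$ act on a multi-fusion category $\BB$,
transitively on $\Omega$. Then $\C=\BB^K$ is a fusion category. Sorting its
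simple objects by their support in $\Omega\times\Omega$ gives
\[
\C=\bigoplus_O\C_O,\qquad \C_O\simeq(\B_{ij})^{K_{ij}}\quad((i,j)\in O),
\]
where $O$ runs over the $K$-orbits.

The assignment $W\mapsto W\otimes\one$ is a braided functor
$\Rep(K)\to\cZ(\C)$, and
\begin{equation}\label{eq:unit}
\Hom_\C(W\otimes\one,\one)=\Hom_K(W,\CC^\Omega).
\end{equation}
Such a morphism is central exactly when its values are functions that agree
at $i$ and $j$ whenever $\B_{ij}\ne0$. Hence $\Rep(K)\to\cZ(\C)$ is fully
faithful if and only if $\BB$ is indecomposable. Conversely, every braided
functor from $\Rep(K)$ to the center of a fusion category $\C$ arises in
this way. The category $\BB$ with its action is unique up to equivalence: it
is the category of modules in $\C$ over the function algebra of $K$. This is
de-equivariantization \cite[Section~4.2]{DGNO}, where the unit of $\BB$ is
allowed to be nonsimple.

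As in \cite[Proposition~3.2]{Nik}, the category $\BB^K$ is the dual of the
crossed product $\BB\rtimes K$ with respect to $\BB$. For indecomposable
$\BB$ we may cut down by $\one_0$. Thus $\C$ is the dual of the faithfully
$K$-graded extension
\begin{equation}\label{eq:graded}
\mathcal G=\one_0\otimes(\BB\rtimes K)\otimes\one_0
=\bigoplus_{k\in K}\B_{0,k0}
\end{equation}
of $\B_{00}$, with respect to $\bigoplus_j\B_{0j}$.

\subsection{Doubly transitive groups}
We use some classical facts on Frobenius groups \cite[Section~V.8]{Hup}. A
sharply doubly transitive group of degree $q$ has the form $P\rtimes C$.
Here $P$ is elementary abelian of order $q$, and $C$ acts regularly on the
nontrivial elements of $P$ and of $\widehat P$. The Sylow subgroups of a
Frobenius complement are cyclic or generalized quaternion. So all its
subgroups have trivial Schur multiplier, and its abelian subgroups are
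cyclic. A Frobenius complement has nontrivial center, whereas a Frobenius
group does not.

\begin{theorem}[O'Nan \cite{ON}]\label{thm:ONan}
Let $K$ be a finite doubly transitive permutation group. Suppose that a
point stabilizer has an abelian normal subgroup that is not semiregular on
the other points. Then $\PSL_n(r)\le K\le\operatorname{P\Gamma L}_n(r)$ for
some $n\ge3$ and some prime power $r$, acting on the points or hyperplanes
of projective space.
\end{theorem}

\section{The irrational near-integral categories}\label{sec:irrational}

\subsection{Self-duality of the subcategory}

\begin{proposition}\label{prop:selfdual}
If $d\notin\Z$, then $\M=\add(\rho)$ is an invertible $\D$-bimodule
category. In particular, $\D$ is self-dual.
\end{proposition}
\begin{proof}
Let $R\in\D$ be the internal endomorphism algebra of $\rho$ for the left
action. It is connected and separable, and it has dimension $N$ by
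\eqref{eq:fusion}. Evaluation at $\rho$ identifies $\Fun_\D(\M,\M)$ with the
category of left $R$-modules in $\M$. The right action is a tensor functor
$\Psi:\D^{\mathrm{op}}\to\Fun_\D(\M,\M)$, and it sends $X$ to the $R$-module
$\rho\otimes X$.

The left $R$-modules in $\C$ form an indecomposable right $\C$-module
category. Let $Q\in\C$ be the internal endomorphism object of $\rho$ there.
Then
\[
[X,Q]=\dim\Hom_R(\rho\otimes X,\rho)=[\Psi(X),\id_\M]\qquad(X\in\D).
\]
By uniqueness of the Frobenius--Perron eigenvector, the internal Hom of two
$R$-modules $Y,Y'$ has dimension proportional to $\FPdim(Y)\FPdim(Y')$.
Taking $Y=Y'=R$ shows that the constant is $1/N$. Hence
\[
\FPdim(Q)=\frac{d^2}N=1+\frac\kappa N\,d .
\]
Since $d$ is irrational and $\D$ is integral, the part of $Q$ in $\D$ has
dimension one, so it is $\one$. By rigidity, $\Psi$ is fully faithful. Its
source and target both have dimension $N$, so it is an equivalence. This
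means that $\M$ is invertible \cite[Proposition~4.2]{ENO}.
\end{proof}

We write $\C(\Gamma,\omega,W,\psi)$ for the dual of $\Vect_\Gamma^\omega$
with respect to the module category given by a subgroup $W$ and a
trivialization $\psi$ of $\omega|_W$.

\begin{lemma}\label{lem:frobenius}
If $\Gamma$ is a Frobenius group whose kernel $P$ is an abelian $p$-group,
then $\Rep(\Gamma)$ is not self-dual.
\end{lemma}
\begin{proof}
A module category of rank one over $\Rep(\Gamma)$ is given by a subgroup $W$
and a $2$-cocycle $\psi$ with a unique irreducible projective
representation. The dual category is $\C(\Gamma,1,W,\psi)$ \cite{Os03}. Let
$S$ be a Sylow subgroup of $W$ for a prime other than $p$. It embeds in a
Frobenius complement, so $\psi|_S$ is a coboundary. Induction from $S$ gives
a projective representation of dimension $[W:S]$. This number is therefore
divisible by $|W|^{1/2}$, which forces $S=1$.

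Thus $W$ is a $p$-group, and all simple objects of $\C(\Gamma,1,W,\psi)$
have $p$-power dimension \cite[Section~5]{GN}. But $\Gamma$ has an
irreducible representation of dimension $[\Gamma:P]>1$, which is prime to
$p$.
\end{proof}

\subsection{The zero-parameter case}

\begin{theorem}\label{thm:R0}
The ring $R_0$ has exactly eight categorifications up to tensor equivalence.
\end{theorem}
\begin{proof}
We first construct two of them. Let $\mathcal I$ be a modular Ising category
with simple objects $\one,\psi,\sigma$. By \cite{BS} (see also \cite{EJP})
there is a $C_2$-crossed braided fusion category
$(\mathcal I\boxtimes\mathcal I)\oplus\mathcal I$ with the following
properties. The generator of $C_2$ acts on the even part by the flip
$\theta$, and $X\boxtimes Y$ acts on the odd part as $X\otimes Y\otimes-$.

Let $\D$ be generated by $\sigma\boxtimes\sigma$, and let $\rho$ be the odd
copy of $\sigma$. No other odd simple object has the dimension of $\rho$, so
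$\rho$ is fixed by duality and by $C_2$. Objects of $\D$ send $\rho$ to
multiples of $\rho$, and $[Z\otimes\rho,\rho]=0$ for every other even simple
$Z$. Hence $\C_+=\D\oplus\add(\rho)$ is a $C_2$-stable fusion subcategory
with ring $R_0$. Reversing the braiding of $\mathcal I$ gives a second
extension $\C_-$ of the same fusion category $\D$. In both cases $\theta$
extends to an autoequivalence of $\C_\pm$.

By Theorem~\ref{thm:DPW}, $\D\simeq\Rep(H_8)$, and every categorification of
$R_0$ is a $C_2$-extension of $\D$ by an invertible bimodule category of
rank one. The category $\Rep(H_8)$ has a unique fiber functor
\cite[Lemma~6.24]{MN}. Its group of tensor autoequivalences is the group of
automorphisms of $G$ preserving the Tambara--Yamagami bicharacter
\cite{Tam}. This bicharacter is not alternating, so
$\Aut(\D)=\{\id,\theta\}$. An invertible bimodule category is determined by
its left module structure up to an element of $\Aut(\D)$. Hence there are at
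most two of rank one.

We claim that the odd parts of $\C_+$ and $\C_-$ are these two. Let
$\alpha_\pm$ be the associated autoequivalences of $\cZ(\D)$, defined by
isomorphisms of bimodule functors $-\otimes Z\cong\alpha_\pm(Z)\otimes-$. For
$X\in\D$, let $X^+$ and $X^-$ be its central lifts given by $c_{X,-}$ and
$c_{-,X}^{-1}$, where $c$ is the braiding of
$\mathcal I\boxtimes\mathcal I$. The crossed braidings
$X\otimes\rho\to\rho\otimes X$ and $\rho\otimes X\to\theta(X)\otimes\rho$,
with their hexagon identities, give
\[
\alpha_\pm(X^\pm)\cong X^\pm,\qquad \alpha_\pm(X^\mp)\cong\theta(X)^\mp .
\]
Put $g=\psi\boxtimes\one$. Then $\alpha_+$ fixes $g^+$ and $\alpha_-$ does
not, which proves the claim.

Each invertible object of $\D$ has at most two central lifts, because the
universal grading group is $C_2$. Also $g^+\not\cong g^-$, since $\psi$ does
not centralize $\sigma$. Therefore
$J=\Inv(\cZ(\D))=\langle g^+,g^-,\theta(g)^+\rangle\cong C_2^3$. Both
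$\alpha_\pm$ act nontrivially on $J$. For either action we thus have
$J\cong\FF_2[C_2]\oplus\FF_2$ and $H^2(C_2,J)\cong C_2$.

By \cite[Theorem~1.3]{ENO}, an extension is given by a bimodule category
$\M$, an element $\mu$ of a torsor over $H^2(C_2,J)$, and an associator in a
torsor over $H^3(C_2,\CC^\times)\cong C_2$, subject to two obstructions. The
first obstruction depends only on $\M$, and it vanishes because $\C_\pm$
exist. The second lies in $H^4(C_2,\CC^\times)=0$. So there are four pairs
$(\M,\mu)$, each with two associators.

It remains to see that the eight resulting categories are inequivalent. An
equivalence between two of them restricts to $\id$ or $\theta$ on $\D$. Now
$\theta$ fixes the pairs of $\C_+$ and $\C_-$, because it extends to these
categories. As there are only two pairs over each $\M$, it fixes all four.
Equivalent categories therefore have the same pair. Finally, choose
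$u:\one\to\rho\otimes\rho$ and $p:\rho\otimes\rho\to\one$ with $pu=1$. The
scalar $(\id\otimes p)\,a_{\rho,\rho,\rho}\,(u\otimes\id)$ is a nonzero
invariant of the category. It takes opposite values on the two associators
over a pair.
\end{proof}

\subsection{An example of rank seven}
We use Izumi's construction of near-group categories
\cite[Theorem~5.3]{Iz01}, in the form of \cite[Corollary~5]{EG} with $b$
rescaled to $\beta=\sqrt n\,b$. Let $\Gamma$ be an abelian group of order
$n$, and put $\lambda=2\sqrt n/(n+\sqrt{n^2+4n})$. Let $a$ be an even
function on $\Gamma$ of modulus one such that
$\langle x,y\rangle=a(x)a(y)/a(x+y)$ is a nondegenerate bicharacter. Suppose
that $\sum_xa(x)=\sqrt n\,c^{-3}$, and that $\beta:\Gamma\to\CC$ satisfies
\begin{gather}
\beta(0)=-\lambda,\qquad a(x)\beta(-x)=\overline{\beta(x)},\qquad
\sum_y\overline{\langle x,y\rangle}\beta(y)=\sqrt n\,c\,\overline{\beta(x)},
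\label{eq:linear}\\
\sum_x\beta(x+g)\overline{\beta(x)}=n\delta_{g,0}-\sqrt n\,\lambda,
\label{eq:quadratic}\\
\sum_x\beta(x+g)\beta(x+h)\overline{\beta(x)}
=\sqrt n\,\bigl(\overline{\langle g,h\rangle}\beta(g)\beta(h)-c\lambda\bigr).
\label{eq:cubic}
\end{gather}
Then these data define a unitary near-group category $\mathcal N$ with group
$\Gamma$ and $\kappa=n$. Every $g\in\Gamma$ has a unique central lift, whose
twist is $\langle g,g\rangle$ \cite[Section~6]{Iz01}. An involution of
$\Gamma$ preserving $a$ and $\beta$ permutes the Cuntz algebra generators
used in the construction. It thereby induces an autoequivalence of
$\mathcal N$ of order two; see \cite[Section~13.1]{Iz17}.

Near-group categories with $\Gamma=C_2^2\times C_3$ and $\kappa=12$ were
found by Izumi \cite[Section~12]{Iz17}. We need a symmetry of the solution,
so we write one down and verify it.

Let $\Gamma=\{0,z,e,f\}\times\Z/3$, where the first factor is a Klein group.
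Let $\theta$ exchange $e$ and $f$ and act by $-1$ on $\Z/3$. Here
$\lambda=2-\sqrt3$. Put $\zeta=\exp(2\pi\ii/3)$, $c=\exp(-\pi\ii/6)$ and
$\tau=1-\sqrt3$. Choose $w$ with $|w|=1$ and $w+\bar w=\tau$, and put
$\eta=w-\bar w$. Then
\begin{equation}\label{eq:w}
w^2+\bar w^2=2\tau,\qquad w^2-\bar w^2=\tau\eta,\qquad
1+\lambda=2+\tau=-\sqrt3\,\tau,\qquad \lambda^2-1=-\sqrt{12}\,\lambda.
\end{equation}
Set $a(z,k)=-\zeta^{k^2}$, and $a(v,k)=\zeta^{k^2}$ for $v\ne z$. Then
$\langle(v,k),(v',k')\rangle=\pm\zeta^{kk'}$, with the minus sign exactly
when $v,v'$ are distinct and nonzero. Also
$\sum_xa(x)=\sqrt{12}\,\ii=\sqrt{12}\,c^{-3}$. Define $\beta(v,k)$ by the
left half of the table
\[
\begin{array}{c|ccc|cc}
v&k=0&k=1&k=-1&l=0&l=1\\\hline
0&-\lambda&\zeta&\zeta&\tau+\ii&1-\bar c\\
z&-\ii&-\ii\zeta&-\ii\zeta&1&\bar\zeta\\
e&-1&\zeta w&\zeta\bar w&-c-\zeta&(\zeta-\bar c+\eta\bar c)/2\\
f&-1&\zeta\bar w&\zeta w&-c-\zeta&(\zeta-\bar c-\eta\bar c)/2
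\end{array}
\]
Both $a$ and $\beta$ are $\theta$-invariant.

\begin{lemma}\label{lem:solution}
These data satisfy \eqref{eq:linear}--\eqref{eq:cubic}.
\end{lemma}
\begin{proof}
The first two equations in \eqref{eq:linear} can be read from the table. Its
right half lists $3^{-1/2}\sum_k\zeta^{-kl}\beta(v,k)$. Summing these two
columns with the signs $\langle v,v'\rangle$, for $v'=0,z,e,f$, gives
\[
(-2c\lambda,\ 2\ii c,\ -2c,\ -2c),\qquad
(-2\bar c,\ -2\zeta,\ -2\bar c\bar w,\ -2\bar cw).
\]
These numbers are $2c\,\overline{\beta(v',l)}$. The case $l=-1$ follows by
applying $\theta$. This proves \eqref{eq:linear}.

Put $B(g,h)=\sum_x\langle x,h\rangle\beta(x+g)\overline{\beta(x)}$. Then
$B(0,0)=12-\sqrt{12}\,\lambda$. We claim that
\begin{equation}\label{eq:B}
B(g,h)=\sqrt{12}\,\beta(g)\beta(h)\overline{\beta(g+h)}
\qquad\text{for }(g,h)\ne(0,0).
\end{equation}
Plancherel's formula and \eqref{eq:linear} give
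\[
B(g,h)=B(h,g)=a(g)\overline{\langle g,h\rangle}\,B(g,-g-h),\qquad
\overline{B(g,h)}=\langle g,h\rangle B(-g,-h).
\]
The right side of \eqref{eq:B} obeys the same rules. So the truth of
\eqref{eq:B} depends only on the unordered triple $\{g,h,-g-h\}$, up to $-1$
and $\theta$. For $g=0$ it is the last identity in \eqref{eq:w}. If no
member of the triple is zero, then either some member is $\pm(0,1)$, or the
first coordinates are $z,e,f$. Up to symmetry this leaves nine cases, with
$g\in\{(0,1),(z,0),(z,1)\}$. The products $\beta(x+g)\overline{\beta(x)}$
for $x=(v,0),(v,1),(v,-1)$ are
\[
\begin{array}{c|c|c|c}
v&g=(0,1)&g=(z,0)&g=(z,1)\\\hline
0&-\lambda\zeta,\ 1,\ -\lambda\bar\zeta&\ii\lambda,\ -\ii,\ -\ii
 &\ii\lambda\zeta,\ -\ii,\ -\ii\bar\zeta\\
z&\zeta,\ 1,\ \bar\zeta&-\ii\lambda,\ \ii,\ \ii
 &\ii\zeta,\ \ii,\ -\ii\lambda\bar\zeta\\
e&-\zeta w,\ \bar w^2,\ -\bar\zeta w&1,\ \bar w^2,\ w^2
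 &-\zeta\bar w,\ 1,\ -\bar\zeta w\\
f&-\zeta\bar w,\ w^2,\ -\bar\zeta\bar w&1,\ w^2,\ \bar w^2
 &-\zeta w,\ 1,\ -\bar\zeta\bar w
\end{array}
\]
Summing against $\langle x,h\rangle$ and using \eqref{eq:w}, we obtain in
the nine cases
\[
\begin{array}{c|ccccc|cc|cc}
g&\multicolumn{5}{c|}{(0,1)}&\multicolumn{2}{c|}{(z,0)}&\multicolumn{2}{c}{(z,1)}\\
h&(0,1)&(z,1)&(e,1)&(z,0)&(e,0)&(e,0)&(e,1)&(e,0)&(e,1)\\\hline
B/\sqrt{12}&\zeta&\zeta&\zeta w^2&1&-\bar w&-\ii&-\ii w^2&\ii w&-\ii\zeta
\end{array}
\]
Each value equals $\beta(g)\beta(h)\overline{\beta(g+h)}$. This proves
\eqref{eq:B}, and taking $h=0$ gives \eqref{eq:quadratic}.

The Fourier transform of \eqref{eq:cubic} in its second variable is
\[
\overline{\beta(h)}\,B(g,h)
=\sqrt{12}\,\beta(g)\overline{\beta(g+h)}-12\lambda\delta_{h,0}.
\]
For $h\ne0$ this is \eqref{eq:B}. For $h=0$ it follows from
\eqref{eq:quadratic} and \eqref{eq:w}.
\end{proof}

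\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\mathcal N$ be the near-group category given by
Lemma~\ref{lem:solution}. Its noninvertible simple object $\rho$ has
dimension $6+4\sqrt3$. The central lift of $z$ has twist one, so it
generates a Tannakian subcategory $\Rep(C_2)$. Let $\mathcal Q$ be the
de-equivariantization, that is, the fusion category of modules over
$\one\oplus z$. It has an action of $C_2=\langle\gamma\rangle$ whose
equivariantization is $\mathcal N$.

The invertible objects of $\mathcal Q$ form the group
$\Gamma/\langle z\rangle\cong C_6$. The free module on $\rho$ has a
two-dimensional endomorphism algebra. It is thus the sum of two distinct
simple objects $\rho_\pm$, and these are the remaining simple objects of
$\mathcal Q$. They are exchanged by $\gamma$, because $\mathcal N$ has only
one noninvertible simple object.

The autoequivalence $\theta$ of $\mathcal N$ preserves the central algebra
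$\one\oplus z$, which has exactly two automorphisms. Hence $\theta$ induces
two autoequivalences of $\mathcal Q$, differing by $\gamma$, and their
squares lie in $\{\id,\gamma\}$. Let $\phi$ be the one that exchanges
$\rho_+$ and $\rho_-$. Its square fixes $\rho_+$, so $\phi^2\cong\id$.

The obstruction to making $\phi$ a $C_2$-action lies in $H^3(C_2,T)$, where
$T$ is the character group of the universal grading group of $\mathcal Q$.
If $|T|$ were even, then $T$ would contain a $\gamma$-invariant involution.
This would give a faithful $C_2$-grading of $\mathcal N$, which is
impossible since $\rho\otimes\rho$ contains every simple object. So $|T|$ is
odd and the obstruction vanishes.

Equivariantize $\mathcal Q$ by $\phi$. Since $\phi$ acts on $C_6$ by
inversion, the pointed part yields a fusion subcategory with simple
dimensions $1,1,1,1,2,2$. The orbit $\{\rho_+,\rho_-\}$ yields one further
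simple object, of dimension $d=6+4\sqrt3$. As $N=12$, we get
$\kappa=d-N/d=12$.
\end{proof}

\section{The weakly integral near-integral categories}\label{sec:integral}

\subsection{The structure theorem}
For an action of $K$ on $\BB$, let $H$ denote the stabilizer of
$0\in\Omega$, and put $\B=\B_{00}$.

\begin{lemma}\label{lem:blocks}
Let $\BB$ be indecomposable, and suppose that \textup{(B1)} and
\textup{(B2)} hold for an invariant partition with at least two blocks, of
size $b$. Then $\C=\BB^K$ is weakly integral and near-integral, there are
$s+1$ blocks, and
\begin{equation}\label{eq:H}
\Rep(H)\subseteq\B^H\subseteq\D,\qquad N=b\,|H|\FPdim(\B),\qquad
sb\text{ divides }|H|.
\end{equation}
The permutation representation of $K$ on the blocks is the central object
$\one\oplus A$, with $A$ as in Lemma~\ref{lem:A}.
\end{lemma}
\begin{proof}
The objects supported on pairs of points in a common block form a fusion
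subcategory $\D$. By (B1) and (B2) it has corank one. The objects supported
on the diagonal form $\B^H$.

The map $X\mapsto M(X)=(\FPdim X_{ij})_{i,j}$ is a ring homomorphism on
$K_0(\C)$. The matrix $M(\rho)$ has a constant entry $x>0$ at all pairs in
different blocks, and is zero elsewhere. If there are $r$ blocks, its
eigenvalues include $x(r-1)b$ and $-xb$. By \eqref{eq:fusion} we have
$\rho(\rho-d)(\rho+m)=0$. Hence $x(r-1)b=d$ and $xb=m$. Thus $r=s+1$, and
$\C$ is weakly integral by \eqref{eq:type}.

Apply $M$ to the formula for $\rho^2$ in \eqref{eq:fusion} and compare
diagonal entries. This gives
\[
N/b=x^2sb=\FPdim(\B^H)=|H|\FPdim(\B).
\]
By (B1), $H$ is transitive on the $sb$ points outside the block of $0$. This
completes the proof of \eqref{eq:H}.

Since $K$ is doubly transitive on the blocks, its permutation representation
on them is $\one\oplus A'$ with $A'$ irreducible of dimension $s$. The
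object $A'$ remains simple and nontrivial in $\cZ(\C)$. It occurs in
$I(\one)$ by \eqref{eq:unit}, so $A'=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:blocks}, the map is well defined and the number of blocks
is as stated. Condition (B3) says that $A$ generates $\Rep(K)$. So the
Tannakian subcategory $\Rep(K)\subset\cZ(\C)$ is determined by $\C$.
De-equivariantization then recovers $\BB$ with its action, and the support
of $\rho$ recovers the blocks. This proves injectivity.

Now let $\C$ be weakly integral and near-integral. By Lemma~\ref{lem:A}, the
object $A$ generates a subcategory $\Rep(K)\subset\cZ(\C)$. Hence
$\C\simeq\BB^K$ with $\BB$ indecomposable. Since $F(A)$ contains $\one$,
equation \eqref{eq:unit} gives $|\Omega|>1$. The objects supported on the
diagonal therefore form a proper fusion subcategory, which lies in $\D$.

Let $O$ be the support of $\rho$. It is an orbit other than the diagonal. If
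a simple $X\in\D$ had support $O$, then $\rho\otimes X^*$ would have a
nonzero diagonal component. This is impossible, because $\rho\otimes X^*$ is
a multiple of $\rho$. Thus $\C_O=\add(\rho)$, and the support of $\D$ is the
complement of $O$.

As $\D$ is closed under duals and tensor products, this complement is an
equivalence relation on $\Omega$. Its classes satisfy (B1) and (B2). By
Lemma~\ref{lem:blocks}, the permutation representation on the classes is
$\one\oplus A$. This representation is faithful, so (B3) holds too.
\end{proof}

\begin{lemma}\label{lem:sharp}
If $H$ is abelian or $H\cong Q_8$, then $b=1$ and $K$ is sharply doubly
transitive on $\Omega$. Moreover $|H|=s$, $\D=\B^H$, $\FPdim(\B)=m^2$, and
$\B_{ij}$ has rank one for $i\ne j$. In particular, $\B$ is self-dual.
\end{lemma}
\begin{proof}
The group $H$ acts faithfully and transitively on the $s$ blocks not
containing $0$. All its subgroups are normal, so this action is regular and
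$|H|=s$. The rest follows from \eqref{eq:H} and (B2).
\end{proof}

\subsection{The branch \texorpdfstring{$m=1$}{m=1}}\label{sec:m1}

\begin{proposition}\label{prop:m1}
Let $\C$ be integral of type $(s,1)$. Then $K=P\rtimes H$ is sharply doubly
transitive, $\D=\Rep(H)$, and $\C\simeq\C(K,\omega,H,\psi)$ for some
$\omega$ and $\psi$. If $\omega|_P$ is cohomologically trivial, then
$\C\simeq\Rep(\widehat P\rtimes H)$. This is the case whenever $\C$ has a
fiber functor.
\end{proposition}
\begin{proof}
Since $N=s$, equation \eqref{eq:H} forces $b=1$, $|H|=s$ and $\B=\Vect$. So
$K$ is sharply doubly transitive and every $\B_{ij}$ has rank one. The
category \eqref{eq:graded} is then $\Vect_K^\omega$, and the simple objects
of its module category $\bigoplus_j\B_{0j}$ form the $K$-set $K/H$. This
proves the first assertion.

For every prime, one of $P,H$ contains a Sylow subgroup of $K$. So if
$\omega|_P$ is trivial, then $\omega$ is trivial. As $H^2(H,\CC^\times)=0$,
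we get
\[
\C\simeq\C(K,1,H,1)\simeq(\Vect_P)^H\simeq\Rep(\widehat P\rtimes H).
\]
A fiber functor yields a subgroup $W$ with $WH=K$ and $\omega|_W$ trivial
\cite{Os03}. The order of $W$ is divisible by $|P|$, so $W$ contains the
normal Sylow subgroup $P$.
\end{proof}

\begin{theorem}\label{thm:R7}
The only categorification of $R_7$ is $\Rep(\PSU(3,2))$.
\end{theorem}
\begin{proof}
Here $P=\FF_3^2$, and $H$ is a nonabelian Frobenius complement of order
eight. So $H$ is the unique subgroup $Q_8$ of $\GL_2(\FF_3)$. The class of
$\omega|_P$ is $H$-invariant. By the K\"unneth formula,
$H^3(P,\CC^\times)\cong H^4(P,\Z)$ is the symmetric square of $\widehat P$,
that is, the space of quadratic forms $P\to\FF_3$. An invariant form has a
constant value $x$ on the nonzero vectors. The parallelogram law gives
$2x=4x$, so $x=0$. Proposition~\ref{prop:m1} now gives
$\C\simeq\Rep(\FF_3^2\rtimes Q_8)=\Rep(\PSU(3,2))$. This category does have
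ring $R_7$ \cite[Example~2.1]{DPW}.
\end{proof}

\subsection{The categorifications of \texorpdfstring{$R_2$}{R2}}
Let $\C$ have type $(2,2)$. There are three blocks, so $K=S_3$ and
$|H|\le2$. By Lemma~\ref{lem:sharp}, $\Omega=\{0,1,2\}$, and $\B$ has
dimension four and a fiber functor. Thus $\B$ is integral, hence pointed. By
Lemma~\ref{lem:pointed}, $\B\simeq\Vect_V$, and \eqref{eq:spread} gives
$V=\FF_2^2$.

The category $\Vect_V$ has exactly two module categories of rank one, and
the category of module functors between them has rank one. The modules
$\B_{01}$ and $\B_{02}$ are inequivalent, since otherwise $\B_{12}$ would
have rank four. So $\BB$ is uniquely determined. Conversely, every action of
$S_3$ on this $\BB$ that is faithful on $\Omega$ is a block datum of type
$(2,2)$.

Write $E=U\otimes V$ with $U=\FF_2^2$, the quadratic form being
$(-1)^{\det}$. There are six Lagrangian subgroups, forming the two families
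$u\otimes V$ and $U\otimes v$. Members of different families intersect
nontrivially. The orthogonal group is $(\GL(U)\times\GL(V))\rtimes C_2$,
where $C_2$ exchanges the families. We may therefore take $L_0,L_1,L_2$ to
be the three subgroups $u\otimes V$.

\begin{lemma}\label{lem:aut}
One has
\[
\Aut(\BB)\cong\GL(U)\times(V\rtimes\GL(V))\cong S_3\times S_4,
\]
where the first projection is the action on $\Omega$. The group of tensor
automorphisms of $\id_\BB$ is $T=(\CC^\times)^\Omega/\CC^\times$.
\end{lemma}
\begin{proof}
Since $\BB$ is Morita equivalent to $\B$, its invertible bimodule categories
form the orthogonal group of $E$ \cite[Corollary~1.2]{ENO}. Its
indecomposable module categories correspond equivariantly to the Lagrangian
subgroups \cite[Proposition~4.8]{DMNO}. The summands $\BB\otimes\one_j$ of
the regular module correspond to the $L_j$. An invertible bimodule comes
from an autoequivalence exactly when it is regular as a left module. Hence
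the image of $\Aut(\BB)$ in the orthogonal group is the stabilizer
$\GL(U)\times\GL(V)$ of $\{L_0,L_1,L_2\}$.

The kernel consists of the conjugations by invertible objects of $\BB$. Such
a conjugation is trivial exactly when the object has a half-braiding. The
off-diagonal simple objects have dimension two, so
$\Inv(\BB)=\bigoplus_jE/L_j$. The kernel is therefore
\[
\operatorname{coker}\Bigl(E\to\bigoplus_jE/L_j\Bigr)
=\operatorname{coker}\Bigl(U\to\bigoplus_{u\ne0}U/\langle u\rangle\Bigr)
\otimes V\cong V.
\]
Here $\GL(U)$ acts trivially and $\GL(V)$ acts naturally. The normal
subgroup of order three in $\GL(V)$ has no nonzero fixed vector. Hence
$H^2(\GL(U)\times\GL(V),V)=0$, and the extension splits.

A tensor automorphism of $\id_\BB$ is trivial on each $\B_{ii}$, whose
simple objects fix the simple object of $\B_{ij}$. It is thus a family of
scalars with $x_{ij}x_{jk}=x_{ik}$. Such a family has the form
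$x_{ij}=x_i/x_j$.
\end{proof}

\begin{theorem}\label{thm:R2}
There are exactly twelve near-integral categories of type $(2,2)$. Six are
near-group categories, and the other six are the categorifications of $R_2$.
Exactly three of the latter are group-theoretical.
\end{theorem}
\begin{proof}
Identify $K$ with the symmetric group of $\Omega$. An action of $K$ induces
a homomorphism $k\mapsto(k,\varphi(k))$ into $S_3\times S_4$. After
composing an equivalence of block data with the action of an element of $K$,
we may assume that it is the identity on $\Omega$, and hence on $K$. By
Theorem~\ref{thm:structure}, we must count isomorphism classes of actions up
to conjugation by $S_4$.

There are four conjugacy classes of homomorphisms $\varphi:S_3\to S_4$:
\[
\begin{array}{c|cccc}
\varphi(K)&1&\langle(12)(34)\rangle&\langle(12)\rangle&S_3\\\hline
\text{centralizer in }S_4&S_4&D_8&C_2^2&1\\
\text{image in }\GL(V)&1&1&C_2&\GL(V)
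\end{array}
\]
For a given $\varphi$, the obstruction to an action lies in $H^3(K,T)$. If
it vanishes, the actions form a torsor over $H^2(K,T)$. Shapiro's lemma and
$H^2(H,\CC^\times)=0$ give an exact sequence
\[
0\to H^2(K,T)\to H^3(K,\CC^\times)\to H^3(H,\CC^\times)
\to H^3(K,T)\to H^4(K,\CC^\times)=0.
\]
The restriction map is $C_6\to C_2$, and it is onto because $H$ is a retract
of $K$. So $H^2(K,T)\cong C_3$ and $H^3(K,T)=0$. Each $\varphi$ thus lifts
to exactly three actions.

The centralizer of $\varphi$ acts trivially on $T$, so it acts on these
three by translations. None of the four centralizers has a quotient of order
three. The three actions are therefore inequivalent, and there are twelve
categories in all.

The subcategory $\D=\B^H$ is pointed exactly when $H$ acts trivially on
$\Inv(\B)=E/L_0\cong V$. This happens in the first two columns. In the last
two columns $H$ exchanges two elements of $V$. Then $\D$ has simple
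dimensions $1,1,1,1,2$, so it is a Tambara--Yamagami category, and
$K_0(\C)\cong R_2$ by Theorem~\ref{thm:DPW}.

Finally, $\C$ is Morita equivalent to the $K$-extension \eqref{eq:graded} of
$\B$. By \cite[Corollary~3.10]{GNN}, this extension is group-theoretical if
and only if $\cZ(\B)$ has a $K$-stable Lagrangian subcategory. The subgroups
$u\otimes V$ are permuted transitively by $K$. The subgroup $U\otimes v$ is
stable exactly when the image of $K$ in $\GL(V)$ fixes $v$. Such a nonzero
$v$ exists in the third column and not in the fourth.
\end{proof}

The six near-group categories match Izumi's count of three for each
extraspecial group of order eight \cite[Theorem~1.1]{Iz17}.

\section{Nonexistence for the other subcategories}\label{sec:nonexistence}

\begin{proposition}\label{prop:neargroup}
If an integral near-group category has type $(s,m)$ with $s,m>1$, then $s=2$
and $m$ is a power of two.
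\end{proposition}
\begin{proof}
Take its block datum. The category $\B^H$ is pointed. Hence $H$ is abelian,
$\B$ is pointed, and $H$ fixes the simple objects of $\B$.
Lemmas~\ref{lem:sharp} and~\ref{lem:pointed} apply. So $K=P\rtimes H$ with
$|P|=s+1$, and $H=\langle h\rangle$ is cyclic of order $s$. The element $h$
acts trivially on $E/L_0$, and hence on the dual group $L_0$. Therefore
$(h-1)^2=0$ on $E$.

Let $\ell$ be a prime dividing $m$. The $\ell$-torsion subgroups $L_i[\ell]$
are nonzero and distinct, so $K$ acts faithfully on $E[\ell]$. There
$h^\ell=1$, which gives $s=\ell$. In particular $|P|$ is prime to $\ell$, so
$P$ has a nontrivial eigencharacter on
$E[\ell]\otimes\overline{\FF}_\ell$. Since $h$ permutes the $s$ nontrivial
characters of $P$ in one cycle, its minimal polynomial has degree at least
$s$. Thus $\ell=s=2$.
\end{proof}

In the next two propositions, $\D$ is itself integral and near-integral. We
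write $\E$ for its subcategory of corank one and $t$ for its simple object
outside $\E$. The symbols $d,s,m,K,H,\B$ refer to a hypothetical category
$\C$ containing $\D$ with corank one.

\begin{proposition}\label{prop:two}
If $\D$ has type $(2,2^l)$ with $l\ge1$, then $\C$ does not exist.
\end{proposition}
\begin{proof}
We have $\FPdim(\E)=2^{2l+1}$, $\FPdim(\D)=3\cdot2^{2l+1}$ and
$\FPdim(t)\ge4$.

Suppose that $d\in\Z$. From $sm^2=3\cdot2^{2l+1}$ we get $3\mid s$, so $3$
divides $|H|$ by \eqref{eq:H}. Then $\Rep(H)$ cannot lie in $\E$, and so
$\Rep(H)=\D$. Thus $\E=\Rep(H/P)$ for a normal subgroup $P$ of order three.
The centralizer of $P$ has index at most two. It equals $P\times Q$ for a
$2$-group $Q$, which is normal in $H$. The group $H/Q$ has order at most
six. So it has an irreducible representation of dimension at most two that
is nontrivial on $P$. This representation must be $t$, a contradiction.

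Suppose that $d\notin\Z$. By Proposition~\ref{prop:selfdual} there is an
indecomposable multi-fusion category with
$\B_{00}\simeq\B_{11}\simeq\D$ and with $\B_{01}$ of rank one. Let
$A\subset I(\one_1)$ be the object of Lemma~\ref{lem:A} for $\B_{11}$. By
Theorem~\ref{thm:structure} and its proof, $A$ is the two-dimensional simple
object of a subcategory $\Rep(S_3)$ of the center. By \eqref{eq:rank} it
does not occur in $I(\one_0)$.

Apply the forgetful functor to $\B_{00}$. The image of $A$ does not contain
$\one$, so by \eqref{eq:ratio} the image of $\Rep(S_3)$ has dimension three
or six. But the image of $A$ is too small to contain $t$, so this
subcategory lies in $\E$. This contradicts $\FPdim(\E)=2^{2l+1}$.
\end{proof}

\begin{proposition}\label{prop:one}
Suppose that $\D$ has type $(q-1,1)$ with $q\ge3$, and that $\E$ is pointed
or equivalent to $\Rep(Q_8)$. Then $\C$ does not exist.
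\end{proposition}
\begin{proof}
If $\C$ exists, then $\D$ has a fiber functor. By
Proposition~\ref{prop:m1}, $\D\simeq\Rep(\Gamma)$, where
$\Gamma=P\rtimes C$ is sharply doubly transitive of degree $q$, a power of a
prime $p$, and $\E=\Rep(C)$. Lemma~\ref{lem:frobenius} and
Proposition~\ref{prop:selfdual} give $d\in\Z$, so $\C$ has a block datum.
Either $\Rep(H)\subseteq\E$ or $\Rep(H)=\D$.

\emph{The case $\Rep(H)\subseteq\E$.}
The group $H$ is abelian or $Q_8$, since $\Rep(D_8)\not\simeq\Rep(Q_8)$
\cite{TY}. By Lemma~\ref{lem:sharp}, $\D=\B^H$ with $\B$ self-dual. So $\B$
is the de-equivariantization of $\D$ along a central lift of $\Rep(H)$.

A simple object of $\cZ(\Rep(\Gamma))$ is a pair $(x,\pi)$, with $x\in\Gamma$
and $\pi$ an irreducible representation of the centralizer of $x$. It
forgets to the representation of $\Gamma$ induced from $\pi$. If $x\ne1$,
the centralizer either lies in a Frobenius complement or equals $P$. The
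induced representation is then nontrivial on $P$, or has dimension $|C|$. In
neither case is it a simple object of $\E$. Hence the lift of $\Rep(H)$ lies
in the standard symmetric subcategory $\Rep(\Gamma)$ of the center. It
equals $\Rep(\Gamma/\Gamma_1)$ for a normal subgroup $\Gamma_1\supseteq P$,
and $\B\simeq\Rep(\Gamma_1)$.

Lemma~\ref{lem:frobenius} forces $\Gamma_1=P$. Thus $\B$ is pointed of
dimension $q$, and $|\Omega|=|H|+1=q$. Now \eqref{eq:spread} gives
$q-1\le q/p$, which is false for $q\ge3$.

\emph{The case $\Rep(H)=\D$.}
By \eqref{eq:H}, $b=1$ and $\B=\Vect$. So $K$ is doubly transitive on
$\Omega$. By (B2), a two-point stabilizer $K_{01}$ has a $2$-cocycle with
only one irreducible projective representation.

Write $\E=\Rep(H/P')$, so that $|P'|=q$. Only one irreducible character of
$H$ is nontrivial on $P'$. The regular character shows that it is constant
on $P'\setminus\{1\}$. This set is therefore a single conjugacy class. Its
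elements have a common prime order, so $P'$ is a $p$-group, and the center
of $P'$ is then all of $P'$. As $|H|=q(q-1)$, each nontrivial element of
$P'$ has centralizer $P'$. Thus $H$ is a Frobenius group with abelian kernel
$P'$.

Suppose that $P'\cap K_{01}\ne1$. Then Theorem~\ref{thm:ONan} applies. Let
$\ell$ be the characteristic of the projective space. The point stabilizer
$H$ has a nontrivial normal $\ell$-subgroup, which forces $\ell=p$. Since
$n\ge3$, it also has a nonabelian Sylow $\ell$-subgroup. This is impossible,
because $P'$ is abelian.

Hence $K_{01}$ embeds in the Frobenius complement $H/P'$, and its Schur
multiplier is trivial. Condition (B2) then gives $K_{01}=1$. So $K$ is
sharply doubly transitive, and $H$ is both a Frobenius complement and a
Frobenius group. This is again impossible.
\end{proof}

It remains to assemble these results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
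The near-group category $\D$ is integral by \eqref{eq:fusion}. Let $(s',m')$
be its type. If $s'>1$ and $m'=1$, it is excluded by
Proposition~\ref{prop:one}. If $s'>1$ and $m'>1$, it is excluded by
Propositions~\ref{prop:neargroup} and~\ref{prop:two}. So $s'=1$, which by
\eqref{eq:type} means that $\D$ is a Tambara--Yamagami category.

Theorem~\ref{thm:DPW} leaves the rings $R_0,R_2,R_7$. By
Theorems~\ref{thm:R0}, \ref{thm:R2} and~\ref{thm:R7}, they have eight, six
and one categorifications. Those of $R_0$ are not integral, hence not
group-theoretical. The rest of the last column of the table comes from
Theorems~\ref{thm:R2} and~\ref{thm:R7}. The categorifications of $R_0$ are
nilpotent, and the others are Morita equivalent to extensions of pointed
categories by \eqref{eq:graded}. All fifteen are thus weakly
group-theoretical, and so unitary by \cite[Theorem~5.20]{GHR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
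A subcategory of corank one is integral, which excludes $R_0$.
Proposition~\ref{prop:two} with $l=1$ excludes $R_2$, and
Proposition~\ref{prop:one} with $q=9$ excludes $\Rep(\PSU(3,2))$. In a chain
as in the statement, the first nonpointed member is a near-group category.
The next member, if there is one, is among the fifteen by
Theorem~\ref{thm:main}, and the chain ends there.
\end{proof}

\end{document}
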